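\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Generic uniqueness and non-uniqueness after quenching]{A parabolic equation with singular absorption: generic uniqueness, non-uniqueness after quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness for the quenching problem
\begin{equation*}
\tag{P}
\left\{
\begin{aligned}
&u_t-\Delta u=-u^{-\beta}\chi_{\{u>0\}},\quad u\geq 0\ \text{ in }\Omega\times(0,\infty),\\
&u=b\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
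\end{aligned}
\right.
\end{equation*}
where $\Omega\subset\R^N$ is a smooth bounded domain, $0<\beta<1$ and $b\geq0$. Solutions are understood to have a continuous spatial gradient.

We first prove a comparison principle for strictly separated solutions, with no assumption on their free boundaries. For $b>0$ it follows that the solution is unique for a dense $G_\delta$ set of initial data, and for all but countably many members of any strictly increasing family of data. A similar result holds for $b=0$ in star-shaped domains.

We then show that exceptional data exist even among smooth positive functions. For every $N\geq1$, $\beta\in(0,1)$ and $b\geq0$, and in every domain with a hyperplane of symmetry, there is a smooth initial datum, positive in $\Omega$, for which $({\rm P})$ has two solutions. Thus a classical solution need not have a unique continuation beyond quenching.
\end{abstract}

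\maketitle

\specialsection*{Introduction}

This paper is concerned with the singular parabolic problem
\begin{equation*}
\tag{P}
\left\{
\begin{aligned}
&u_t-\Delta u=-u^{-\beta}\chi_{\{u>0\}},\quad u\geq 0\ \text{ in }Q=\Omega\times(0,\infty),\\
&u=b\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega.
\end{aligned}
\right.
\end{equation*}
Here $\Omega\subset\R^N$, $N\geq1$, is a bounded connected open set with smooth boundary, $0<\beta<1$, $b\geq0$ is a constant, and $u_0$ belongs to the complete metric space
$$
X_b=\{u_0\in C(\overline\Omega):\ u_0\geq0,\ u_0=b\text{ on }\partial\Omega\}.
$$
The equation is a limiting model for reactions in porous catalysts, see {\sc Aris} \cite{Ar}. It is also the gradient flow of the functional of {\sc Alt-Phillips} \cite{AlPh}. A positive solution may reach zero in finite time, which is called quenching, and from then on $({\rm P})$ is a free boundary problem. Our goal is to decide to what extent the initial datum determines the solution after that time. We use the following notion of solution.

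\begin{definition}\label{def}
A \emph{local solution} is a continuous function $u\geq0$ such that $\nabla u$ exists and is continuous, and $u_t-\Delta u=-u^{-\beta}$ holds classically in $\{u>0\}$. A \emph{solution to} $({\rm P})$ is a function $u\in C(\overline Q)$ which is a local solution in $Q$ and takes the prescribed initial and boundary values.
\end{definition}

\begin{remark}
The free boundary condition is thus $u=|\nabla u|=0$. No regularity of the free boundary is required.
\end{remark}

We first record the existence and compactness properties that we need. Existence is essentially due to {\sc Phillips} \cite{Ph}.

\begin{proposition}\label{exist}
Every local solution satisfies $u^{-\beta}\chi_{\{u>0\}}\in L^1_{\rm loc}$ and solves the equation in the sense of distributions. Moreover:
\begin{itemize}
\item[(i)] for every $u_0\in X_b$, problem $({\rm P})$ has a maximal solution, which is nondecreasing with respect to $(u_0,b)$;
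\item[(ii)] if $u_n$ are solutions with data $(u_{0,n},b_n)$ converging uniformly to $(u_0,b)$, then a subsequence converges locally uniformly in $\overline Q$ to a solution with data $(u_0,b)$.
\end{itemize}
\end{proposition}

The reaction term is not one-sided Lipschitz, and the usual comparison principle is false. It does hold for strictly separated solutions. Let $\supp u$ be the closure of $\{u>0\}$ in space-time, and write $u\prec v$ on a set $E$ if $u<v$ on $E\cap\supp u$.

\begin{theorem}\label{comp}
Let $D\subset\R^N$ be bounded and open, and let $u,v\in C(\overline D\times[0,T])$ be local solutions in $D\times(0,T]$.
\begin{itemize}
\item[(i)] If $u\prec v$ on the parabolic boundary, then $u\prec v$ on $\overline D\times[0,T]$.
\item[(ii)] The same conclusion holds if $u<v$ on $\overline D\times\{0\}$, $u=0$ on $\partial D\times[0,T]$, and $v$ is a local solution in $D_1\times(0,T]$ for some open $D_1\supset\overline D$.
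\end{itemize}
\end{theorem}

From Theorem~\ref{comp} we deduce that uniqueness is generic. Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Omega$. We call $\Omega$ \emph{star-shaped} if $x\cdot n(x)>0$ on $\partial\Omega$, where $n$ is the outer normal.

\begin{theorem}\label{generic}
\begin{itemize}
\item[(i)] Let $b>0$, and let $(u_{0,\sigma})_\sigma\subset X_b$ be a family which is strictly increasing in the real parameter $\sigma$ at every point of $\Omega$. Then $({\rm P})$ has a unique solution for all but countably many $\sigma$.
\item[(ii)] Let $b>0$. The data for which $({\rm P})$ has a unique solution form a dense $G_\delta$ subset of $X_b$.
\item[(iii)] Let $b=0$, let $\Omega$ be star-shaped and let $u_0\in X_0\cap C^1(\overline\Omega)$. Then the solution with datum $u_0+\sigma\varphi_1$ is unique for all but countably many $\sigma>0$.
\end{itemize}
\end{theorem}

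For two explicit classes of data there are no exceptions.

\begin{theorem}\label{classes}
Let $u_0\in X_b$ be positive in $\Omega$. Then $({\rm P})$ has a unique solution in each of the following cases:
\begin{itemize}
\item[(i)] $b>0$, $u_0\in C^2(\Omega)$ and $\Delta u_0\leq u_0^{-\beta}$, for instance $u_0\equiv b$;
\item[(ii)] $b=0$, $\Omega$ is star-shaped and $u_0$ is nonincreasing along rays from the origin.
\end{itemize}
\end{theorem}

Our last result shows that smoothness and positivity of the datum do not imply uniqueness, whatever the dimension, the exponent and the boundary value.

\begin{theorem}\label{nonunique}
Let $N\geq1$, $0<\beta<1$ and $b\geq0$, and let $\Omega$ be symmetric with respect to a hyperplane. Then there exists $u_0\in X_b\cap C^\infty(\overline\Omega)$, with $u_0>0$ in $\Omega$, for which $({\rm P})$ has at least two solutions.
\end{theorem}

\begin{remark}
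If $b>0$, both solutions coincide with the classical one until it quenches. In the construction a dead core opens between two humps. The humps later join in one solution and stay separated in the other.
\end{remark}

\begin{remark}
By Proposition~\ref{exist}, Theorem~\ref{nonunique} also gives non-uniqueness among continuous distributional solutions. Theorems~\ref{comp}--\ref{classes} are proved only in the class of Definition~\ref{def}. We do not know whether star-shapedness is needed in Theorem~\ref{generic}(iii).
\end{remark}

Let us place these results in the literature. The study of quenching goes back to {\sc Kawarada} \cite{Ka}; see {\sc Levine} \cite{Le} for the question of continuation beyond quenching. Global weak solutions for $0<\beta<1$ were constructed by {\sc Phillips} \cite{Ph} by regularization and a Bernstein estimate, and their stabilization was studied by {\sc Fila-Levine-V\'azquez} \cite{FiLeVa}. {\sc D\'avila-Montenegro} \cite{DaMo} treated $b=0$ and proved uniqueness among solutions bounded below by a suitable power of the distance to $\partial\Omega$, a class which excludes quenching.

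The closest work is that of {\sc Winkler} \cite{Wi}, who showed that uniqueness can fail. For $N\leq6$ and $\beta$ above a critical value, he found a second solution issuing from a stationary solution that vanishes at a point, and obtained examples with small boundary data. For general $N$ and $\beta$ he obtained examples with suitably chosen initial and boundary data. To our knowledge it was not known whether uniqueness can be lost starting from smooth positive data, nor whether non-uniqueness is exceptional.

Several ideas below have counterparts for other equations. Strictly separated solutions were compared by {\sc Kim} \cite{Ki} for a flame propagation model. For the same model, {\sc Petrosyan-Yip} \cite{PeYi} obtained non-uniqueness from two humps that touch. Deducing generic uniqueness from strict comparison is familiar from level set flows, see {\sc Evans-Spruck} \cite{EvSp}. So is the use of dilations for star-shaped data, see {\sc Soner} \cite{So}. Our gradient estimate uses the function of {\sc Modica} \cite{Mo}. The instability of the singular steady state in Lemma~\ref{lift} is of the kind found in \cite{Wi}.

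Section~\ref{s1} contains the basic estimates and the proof of Proposition~\ref{exist}. Theorems~\ref{comp}, \ref{generic} and \ref{classes} are proved in Section~\ref{s2}, and Theorem~\ref{nonunique} in Section~\ref{s3}.

\section{Proof of Proposition \ref{exist}}\label{s1}

We set
$$
\alpha=\frac2{1+\beta}\in(1,2),\qquad a=\alpha-1,\qquad c_*=(\alpha a)^{-\frac1{1+\beta}},\qquad u_*(x)=c_*|x_1|^\alpha .
$$
The function $u_*$ is a stationary local solution, and the equation is invariant under
$$
u\mapsto u^\lambda(x,t)=\lambda^\alpha u(x/\lambda,t/\lambda^2).
$$
To a function $u\geq0$ we associate $w=w_u\geq0$ by $u=c_*w^\alpha$. Where $u$ is positive and smooth,
\begin{equation}\label{eqw}
u_t-\Delta u+u^{-\beta}=c_*\alpha w^{a}\,{\mathcal E}(w),\qquad {\mathcal E}(w)=w_t-\Delta w+a\,\frac{1-|\nabla w|^2}{w}.
\end{equation}
We also use the regularized equation $u_t-\Delta u=-f_\epsilon(u)$, where $f_\epsilon(s)=s(s+\epsilon)^{-1-\beta}$. Note that $f_\epsilon(s)\uparrow s^{-\beta}$ as $\epsilon\downarrow0$ for $s>0$.

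The exact value $1$ of the leading constant in the next estimate is essential.

\begin{lemma}\label{grad}
Let $u\leq M$ be a local solution, or a nonnegative classical solution of the regularized equation, in $D\times(0,T]$. On each compact subset,
\begin{equation}\label{modica}
|\nabla w|^2\leq 1+Kw^{2-\alpha}\quad\text{where }u>0,
\end{equation}
with $K$ depending only on $M$, $\beta$, $D$ and the subset.

Furthermore, in any cylinder where $|\nabla w|\leq L$ we have $|(\partial_t-\Delta)w^2|\leq C$ in distributions. If the cylinder contains $B_r(x)\times[t-r^2,t]$, then $|w(x,t)-w(x,t-r^2)|\leq Cr$. Here $C=C(N,\beta,L)$.
\end{lemma}

\begin{proof}
Let $f$ be the nonlinearity, $F(s)=\int_0^sf$ and $g=|\nabla u|^2-2F(u)$. The function $g$ is continuous and vanishes on $\{u=0\}$. In $\{u>0\}$,
\begin{equation}\label{eqg}
g_t-\Delta g=2f(u)^2-2|D^2u|^2,\qquad \nabla g=2D^2u\,\nabla u-2f(u)\nabla u.
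\end{equation}
Take a closed cylinder in the domain and translate it to $\overline B_r\times[0,\tau]$. For $\Lambda$ large put $\phi=\Lambda\big(t^{-1}+(r^2-|x|^2)^{-2}\big)$. Then $\phi\geq1$ and
$$
|\nabla\phi|\leq C\Lambda^{-1/2}\phi^{3/2},\qquad |\phi_t|+|\Delta\phi|\leq C\Lambda^{-1}\phi^2 .
$$
We claim that $g\leq\phi u$. Otherwise $\{g-\phi u\geq\eta\}$ is nonempty for some $\eta\in(0,1)$. On this set $u$ is bounded below, so $\phi$ is bounded and the set is compact.

At a point of the set with least time we have $g=\phi u+\eta$, so $\phi u\leq|\nabla u|^2\leq C\phi$, and also $\nabla g=\phi\nabla u+u\nabla\phi$. With $e=\nabla u/|\nabla u|$, \eqref{eqg} gives for $\Lambda$ large
$$
u_{ee}\geq f(u)+\frac\phi2-\frac{u|\nabla\phi|}{2|\nabla u|}\geq f(u)+\frac\phi4 .
$$
Hence $g_t-\Delta g\leq-\phi f(u)-\phi^2/8$ at this point, and
$$
0\leq(\partial_t-\Delta)(g-\phi u)\leq-\frac{\phi^2}8+M|\phi_t-\Delta\phi|+2|\nabla\phi||\nabla u|\leq\Big(C\Lambda^{-1/2}-\frac18\Big)\phi^2 .
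$$
This is impossible for $\Lambda$ large, which proves the claim. Since $|\nabla u|^2=c_*^2\alpha^2w^{2a}|\nabla w|^2$ and $2F(u)\leq c_*^2\alpha^2w^{2a}$, we obtain \eqref{modica}.

Next, in $\{u>0\}$,
\begin{equation}\label{eqz}
(\partial_t-\Delta)w^2=-2a\,u^\beta f(u)-2(1-a)|\nabla w|^2 .
\end{equation}
Let $\Gamma_\delta$ be smooth and convex, with $\Gamma_\delta=0$ on $[0,\delta]$, $\Gamma'_\delta=1$ on $[2\delta,\infty)$ and $\Gamma_\delta''\leq C/\delta$. As $|\nabla w^2|^2\leq4L^2w^2$, the function $(\partial_t-\Delta)\Gamma_\delta(w^2)$ is bounded independently of $\delta$. Letting $\delta\to0$ gives the distributional bound.

Finally, let $\zeta(t)$ be $r^2$ plus the mollification of $w^2(\cdot,t)$ at scale $r$, evaluated at $x$. Then $|\sqrt\zeta-w|\leq Cr$ on $B_r(x)$, and one integration by parts gives $|\zeta'|\leq C\sqrt\zeta/r$. The last assertion follows.
\end{proof}

The following nondegeneracy property is standard, compare \cite{AlPh}. Put $c_0=a/(2N+1)$.

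\begin{lemma}\label{nondeg}
Let $u$ be continuous on $\overline B_r(x_0)\times[s,t_0]$ and a local solution in $B_r(x_0)\times(s,t_0]$. If $w^2\leq c_0r^2$ in this cylinder and $w^2(\cdot,s)\leq c_0(t_0-s)$, then $u(x_0,t_0)=0$. Consequently, at every point $(x_0,t_0)\in\supp u$ interior to the domain of a local solution,
\begin{equation}\label{growth}
\max_{\overline B_r(x_0)\times[t_0-r^2,t_0]}w^2\geq c_0r^2\quad\text{for all small }r.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqz}, the function $w^2-c_0(|x-x_0|^2+t_0-t)$ is strictly subcaloric where it is positive. It is nonpositive on the parabolic boundary, hence everywhere. This gives the first assertion. Thus \eqref{growth} holds at points where $u>0$, and by continuity on $\supp u$.
\end{proof}

We need two elementary comparison results. For $\nu>0$ let $\Phi_\nu$ solve
$$
\Phi_\nu'=\Big(\nu^2+\tfrac2{1-\beta}\Phi_\nu^{1-\beta}\Big)^{1/2},\qquad\Phi_\nu(0)=0 .
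$$
Then $\Phi_\nu''=\Phi_\nu^{-\beta}$, $\Phi_\nu'\geq\nu$, and $\Phi_\nu(s)\to c_*s^\alpha$ locally uniformly as $\nu\to0$.

\begin{lemma}\label{barrier}
Let $u$ be a local solution in a bounded cylinder, continuous on its closure.
\begin{itemize}
\item[(i)] Let $\overline u$ be a classical supersolution, continuous and positive on the closure. If $u\leq\overline u$ on the parabolic boundary, then $u\leq\overline u$.
\item[(ii)] Let $h$ be smooth, and assume that at each point of $\{h\geq0\}$ either
$$
|\nabla h|\geq1\ \text{ and }\ h_t-\Delta h\leq0,\qquad\text{or}\qquad h>0\ \text{ and }\ \nu(h_t-\Delta h)\leq-(\nu h)^{-\beta}.
$$
If $u>\Phi_\nu(h)$ at the points of the parabolic boundary where $h\geq0$, then $u>\Phi_\nu(h)$ on $\{h\geq0\}$. This also holds for nonnegative solutions of the regularized equation.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{u>\overline u\}$ both functions are bounded away from zero, so (i) follows from the linear maximum principle.

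In (ii), the function $z=\Phi_\nu(h)$ satisfies
$$
z_t-\Delta z+z^{-\beta}=\Phi_\nu'(h)(h_t-\Delta h)+z^{-\beta}(1-|\nabla h|^2)\leq0\quad\text{in }\{h>0\}.
$$
Consider a first contact point of $u$ and $z$ in $\{h\geq0\}$. The strong maximum principle excludes $h>0$ there. If $h=0$, then $u=|\nabla u|=0$ at that point, whereas $z\leq u$ grows linearly in the direction of $\nabla h$. So there is no contact point.
\end{proof}

We can now prove Proposition~\ref{exist}.

\begin{proof}
For a local solution, $(\partial_t-\Delta)\Gamma_\delta(u)=-\Gamma_\delta'(u)u^{-\beta}-\Gamma_\delta''(u)|\nabla u|^2$. Both terms on the right are nonpositive, so $u^{-\beta}\chi_{\{u>0\}}\in L^1_{\rm loc}$. By \eqref{modica}, the second term is locally bounded in absolute value by $Cu^{-\beta}\chi_{\{0<u<2\delta\}}$. It therefore tends to $0$ in $L^1_{\rm loc}$, and $u$ is a distributional solution.

We turn to (ii). Each $u_n$ lies below the caloric function $H_n$ with the same data. By Lemma~\ref{grad}, a subsequence converges locally uniformly in $Q$ to a function $u$ which solves the equation in $\{u>0\}$, with $w_u$ locally Lipschitz in space. Since $\alpha>1$, $\nabla u$ exists and is continuous.

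It remains to prove equicontinuity at the parabolic boundary. At points where the limit datum vanishes, this follows from $0\leq u_n\leq H_n$. At the other points it suffices to bound $u_n$ below by a positive constant in a fixed neighbourhood. Indeed $(\partial_t-\Delta)u_n$ is then bounded there, and the linear theory applies.

Choose $m>0$ such that $\Phi_1(m)$ is less than the limit datum at the point, and apply Lemma~\ref{barrier}(ii) with $\nu=1$ and $n$ large. At a point $(x_0,0)$ with $x_0\in\Omega$, take
$$
h=m\big(1-|x-x_0|^2/r^2\big)-\Lambda t,\qquad 0\leq t\leq m/(4\Lambda),
$$
with $r\leq m$ small and then $\Lambda$ large. At a point of $\partial\Omega$ with exterior ball $B_\rho(y)$, take $h=m-\Lambda(\rho^{-N}-|x-y|^{-N})$ with $\Lambda$ large. This proves (ii).

For (i), let $u_\epsilon$ solve the regularized problem with data $(u_0,b)$. These functions decrease as $\epsilon\downarrow0$ and are nondecreasing in the data. The argument just given shows that their limit solves $({\rm P})$. Any solution $u$ to $({\rm P})$ is a classical subsolution of the regularized equation on $\{u>u_\epsilon\}$, so $u\leq u_\epsilon$. Hence the limit is maximal.
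\end{proof}

\section{Proofs of Theorems \ref{comp}, \ref{generic} and \ref{classes}}\label{s2}

To prove Theorem~\ref{comp}, we replace $v$ by a slightly smaller function which is a limit of positive classical supersolutions.

\begin{proof}
Write $w=w_v$ and $q=|\nabla w|^2$. By compactness there are $\epsilon,t_0>0$ and an open set $D'$ such that
\begin{equation}\label{gap}
w_u\leq(w-\epsilon)^+\quad\text{outside }D'\times(t_0,T].
\end{equation}
Here $D'\Subset D$ in case (i), and $D'=D$ in case (ii). In both cases Lemma~\ref{grad} gives $K>0$ such that $q\leq1+Kw^\kappa$ on $\overline{D'}\times[t_0,T]$, where $\kappa=2-\alpha\in(0,1)$.

For $\delta>0$ define $k\in(0,1)$ by $k^{-2}=1+3K\delta^\kappa$. Fix $\delta$ so small that $2K\delta^\kappa\leq1$ and $k(w-\delta)^+\geq(w-\epsilon)^+$. Then
\begin{equation}\label{slack}
q\leq2\quad\text{and}\quad 1-k^2q\geq m:=k^2K\delta^\kappa\qquad\text{where }0<w\leq2\delta .
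\end{equation}

There is a smooth positive convex function $\vartheta$ on $\R$, constant near $-\infty$ and equal to $ks$ near $+\infty$, with $\vartheta\vartheta''\leq am/4$. To construct it, start from the constant $1$ and solve $\vartheta\vartheta''=am/8$ until the slope equals $k$. This happens because $(\vartheta')^2=\frac{am}4\log\vartheta$. Then continue linearly, mollify slightly and translate.

For small $\tau>0$ put $\Theta(s)=\tau\vartheta((s-\delta)/\tau)$. The function $\Theta(w)$ is positive. It is also smooth, since $\Theta$ is constant near $0$. Using ${\mathcal E}(w)=0$ we find, where $w>0$,
$$
{\mathcal E}(\Theta(w))=a\Theta'\,\frac{q-1}w-\Theta''q+a\,\frac{1-(\Theta')^2q}{\Theta}.
$$
We check that ${\mathcal E}(\Theta(w))>0$ everywhere.
\begin{itemize}
\item Where $\Theta$ is constant, and in particular near $\{w=0\}$, it equals $a/\Theta$.
\item In the transition zone we have $|w-\delta|\leq C\tau$ and $\Theta\leq C\tau$. By \eqref{slack} it is at least $am/(2\Theta)-a/w$, which is positive for $\tau$ small.
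\item Where $\Theta(w)=k(w-\delta)$, we have $w>\delta$ and $\delta(q-1)/w\leq K\delta^\kappa$. Hence
$$
{\mathcal E}(\Theta(w))=\frac{ak}{w-\delta}\Big(k^{-2}-1-\delta\,\frac{q-1}{w}\Big)>0 .
$$
\end{itemize}

By \eqref{eqw}, $c_*\Theta(w)^\alpha$ is a positive classical supersolution. By convexity, $\Theta(w)\geq k(w-\delta)^+$. So \eqref{gap} and Lemma~\ref{barrier}(i) give $w_u\leq\Theta(w)$ in $D'\times(t_0,T]$. Letting $\tau\to0$, we get $w_u\leq k(w-\delta)^+$ there. Together with \eqref{gap}, this yields $w_v\geq w_u+\min(\epsilon,\delta)$ on $\supp u$.
\end{proof}

When $b>0$, the two solutions may have the same boundary value.

\begin{lemma}\label{order}
Let $b>0$, and let $u,v$ be solutions to $({\rm P})$ with data $u_0,v_0\in X_b$. If $u_0<v_0$ in $\Omega$, then $u\leq v$.
\end{lemma}

\begin{proof}
Fix $T>0$. Choose $D\Subset\Omega$ such that $u,v\geq b/2$ in a neighbourhood of $(\overline\Omega\setminus D)\times[0,T]$. As long as $u<v$ on $\partial D$, we have $u\leq v$ in $D$ by Theorem~\ref{comp}(i), and in $\Omega\setminus D$ by the classical comparison principle.

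Suppose that $u=v$ for the first time at a point $(x,t)$ with $x\in\partial D$. Then $u\leq v$ up to time $t$, and the strong maximum principle gives $u_0(x)=v_0(x)$. This is a contradiction.
\end{proof}

We next prove Theorem~\ref{generic}.

\begin{proof}
(i) Let $Z$ be a countable dense subset of $Q$. If the datum $u_{0,\sigma}$ has two solutions, their values at some $z\in Z$ are the endpoints of a nonempty open interval. By Lemma~\ref{order}, the intervals obtained for the same $z$ and different $\sigma$ are disjoint. So there are only countably many such $\sigma$.

(ii) Let $E_j$ be the set of data having two solutions at uniform distance at least $1/j$ on $\overline\Omega\times[0,j]$. Each $E_j$ is closed by Proposition~\ref{exist}(ii). The complement of $\bigcup_jE_j$ is dense, by (i) applied to the families $u_0+\sigma\varphi_1$, $\sigma>0$.

(iii) Let $0<\sigma<\sigma'$, and let $u,v$ be solutions with data $U=u_0+\sigma\varphi_1$ and $V=u_0+\sigma'\varphi_1$. As in (i), it suffices to show that $u\leq v$. We claim that for $\lambda<1$ close to $1$,
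\begin{equation}\label{dilate}
\lambda^\alpha U(x/\lambda)<V(x)\quad\text{for all }x\in\lambda\overline\Omega .
\end{equation}
By star-shapedness and Hopf's lemma, $\varphi_1\geq c(1-\lambda)$ on $\lambda\overline\Omega$. Also $x\cdot\nabla U\leq0$ on $\partial\Omega$. Hence $U(x/\lambda)-U(x)<c(\sigma'-\sigma)(1-\lambda)$ for $x\in\lambda\overline\Omega$ in a sufficiently thin collar of $\partial\Omega$, independent of $\lambda$. Outside this collar, \eqref{dilate} follows from uniform continuity.

Theorem~\ref{comp}(ii) with $D=\lambda\Omega$ now gives $u^\lambda\leq v$. We conclude by letting $\lambda\to1$.
\end{proof}

We close the section with the proof of Theorem~\ref{classes}.

\begin{proof}
Let $u,v$ be two solutions. By symmetry it suffices to prove $u\leq v$.

(i) If $u_0$ is stationary, classical uniqueness gives $u=v=u_0$. Otherwise, Lemma~\ref{barrier}(i) and the strong maximum principle give $u(\cdot,s)<u_0$ in $\Omega$ for all small $s>0$. By Lemma~\ref{order}, $u(\cdot,t+s)\leq v(\cdot,t)$, and we let $s\to0$.

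(ii) For $\lambda<1$ and $x\in\lambda\overline\Omega$ we have $\lambda^\alpha u_0(x/\lambda)\leq\lambda^\alpha u_0(x)<u_0(x)$. Thus $u^\lambda\leq v$ by Theorem~\ref{comp}(ii), and we let $\lambda\to1$.
\end{proof}

\section{Proof of Theorem \ref{nonunique}}\label{s3}

We write $x=(x_1,x')$, and assume that $\Omega$ is symmetric with respect to $\{x_1=0\}$ and contains the origin. The main step is to show that, in a maximal solution, two symmetric humps cannot touch without joining.

\begin{proposition}\label{notouch}
Let $u$ be a maximal solution to $({\rm P})$, even in $x_1$. Let $(x_0,T)\in Q$ lie on $\{x_1=0\}$, and assume that $u=0$ on the part of $\{x_1=0\}$ contained in some space-time neighbourhood of $(x_0,T)$. Then $(x_0,T)\notin\supp u$.
\end{proposition}

The proof is by blow-up. Let ${\mathcal S}$ be the set of local solutions $U$ in $\R^N\times\R$ with $|\nabla w_U|\leq1$. For $U\in{\mathcal S}$, the quotient $\theta=U/u_*$ satisfies
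\begin{equation}\label{eqtheta}
{\mathcal L}\theta=\alpha a\,\frac{\theta-\theta^{-\beta}}{x_1^2}\quad\text{in }\{x_1>0,\ \theta>0\},\qquad {\mathcal L}=\partial_t-\Delta-\frac{2\alpha}{x_1}\partial_1 .
\end{equation}
The function $x_1^{1-2\alpha}$ is annihilated by ${\mathcal L}$ and tends to $+\infty$ as $x_1\to0$. Adding small multiples of it, we may apply the maximum principle for ${\mathcal L}$ with no condition on $\{x_1=0\}$.

\begin{lemma}\label{hopf}
Let $\xi$ be continuous and positive in $\{x_1>0\}\times[-s,0]$. Assume that $\xi$ is smooth with ${\mathcal L}\xi\geq0$ where $\xi<1$. Then $\xi$ is bounded below by a positive constant near $(0,0)$.
\end{lemma}

\begin{proof}
Let $r^2=s/2$ and $\psi=x_1^2-r^2+t+s-|x'|^2/N$. We work in the region $0<x_1<r$, $|x'|^2<Ns$, $-s<t\leq0$. There $\psi\leq s$ and ${\mathcal L}\psi<1-4\alpha<0$. Moreover $\psi\leq0$ when $t=-s$ or $|x'|^2=Ns$.

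Choose $m>0$ with $ms<1$ and $m\psi\leq\xi$ on the face $x_1=r$. For $\tau>0$, the function $\xi+\tau x_1^{1-2\alpha}-m\psi$ cannot have a negative minimum, since $\xi<1$ at such a point. Hence $\xi\geq m\psi$. As $\psi(0,0)=s/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{liouville}
Let $U\in{\mathcal S}$ be even in $x_1$ and vanish on $\{x_1=0\}$. Assume that \eqref{growth} holds at $(0,0)$ for every $r>0$. Then $U=u_*$.
\end{lemma}

\begin{proof}
We have $w_U\leq|x_1|$, that is, $\theta\leq1$.

Suppose that $\theta\not\equiv1$ for $t\leq0$. By \eqref{eqtheta} and the strong maximum principle, $\xi=1-\theta$ is positive on $\{x_1>0\}\times[-s,0]$ for some $s>0$. Lemma~\ref{hopf} gives $k\in(0,1)$ and $r>0$ such that $\theta\leq k$ in
$$
G=\{x_1>0,\ t\leq0,\ |x|^2-t\leq r^2\}.
$$
Thus ${\mathcal L}\theta\leq-\alpha a(1-k)x_1^{-2}$ in $G\cap\{\theta>0\}$. Consider
$$
\overline\theta=k+m\log\frac{|x|^2-t+\rho^2}{r^2}.
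$$
Then $|{\mathcal L}\overline\theta|\leq Cm\,x_1^{-2}$, with $C$ independent of $\rho$. Fix $m>0$ with $Cm<\alpha a(1-k)$. Given $k'\in(0,k)$, choose $\rho$ so that $\overline\theta(0,0)=k'$.

Now $\overline\theta>0$ in $G$, and $\overline\theta\geq k$ where $|x|^2-t=r^2$. The maximum principle gives $\theta\leq\overline\theta$ in $G$. Since $k'$ is arbitrary, $w_U=o(|x_1|)$ as $(x,t)\to(0,0)$ with $t\leq0$. This contradicts \eqref{growth}. Hence $U=u_*$ for $t\leq0$.

For $t>0$, Lemma~\ref{grad} and the maximum principle for functions of quadratic growth give $w_U^2\geq x_1^2-Ct$. Fix $T,\delta>0$, and choose $A$ so large that $w_U\geq A-\delta/2$ on $\{x_1=A\}\times[0,T]$. The function
$$
h=x_1-\delta(1+|x'|^2+2Nt)
$$
satisfies $|\nabla h|\geq1$ and $h_t-\Delta h\leq0$. The set $\{h\geq0,\ x_1\leq A,\ 0\leq t\leq T\}$ is bounded. For $\nu$ small, $U>\Phi_\nu(h)$ at the points of this set where $t=0$ or $x_1=A$. By Lemma~\ref{barrier}(ii) this holds on the whole set. Letting $\nu\to0$, $A\to\infty$ and $\delta\to0$, in this order, we get $U\geq u_*$ for $x_1>0$.
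\end{proof}

The next lemma shows that a solution which leaves $u_*$ upwards does so at a definite rate.

\begin{lemma}\label{lift}
There is $\gamma=\gamma(N,\beta)>0$ with the following property. If $V\in{\mathcal S}$, $V\geq u_*$ and $V(0,t)>0$ for $0<t\leq1$, then $V(0,1)\geq2\gamma$.
\end{lemma}

\begin{proof}
We first show that $V>0$ for $t>0$. By \eqref{eqtheta}, $\xi=V/u_*-1\geq0$ satisfies ${\mathcal L}\xi\geq0$ in $\{x_1>0\}$. Since $V(0,t)>0$ for small $t>0$, the strong maximum principle gives $\xi>0$ for all $t>0$. Suppose that $V(y,s)=0$ with $y_1=0$ and $s>0$. Then $|\nabla w_V|\leq1$ forces $\xi(y+re_1,s)\leq0$ for all $r>0$, a contradiction.

Next, for $\mu\geq1$ let $S_\mu$ be the even solution of $S''=\mu S^{-\beta}$ with $S(0)=c_*$. Integrating the equation shows that $S_1$ takes the value $c_*Y^\alpha$, $Y>1$, at the point
$$
x(Y)=\int_1^Y(1-y^{-2a})^{-1/2}\,dy .
$$
For $a=1$ this integral would be $\sqrt{Y^2-1}$. Since $a<1$, the integrand is strictly larger, so $x(Y)\geq\sqrt{Y^2-1}+c$ for $Y\geq2$ and some $c>0$. Thus $x(Y)>Y$ for large $Y$, which means that $S_1(A)<c_*A^\alpha$ for some $A>0$. We fix $\mu>1$ such that $S=S_\mu$ still satisfies $S(A)<c_*A^\alpha$.

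For $0<\tau\leq\epsilon$ set
$$
\ell=\tau+\epsilon\big(t-\tfrac12\big)(1-|x'|^2),\qquad z=\ell^\alpha S(x_1/\ell),
$$
in the region $\frac12\leq t\leq1$, $|x'|\leq1$, $|x_1|\leq A\ell$. There $\ell|\ell_t|+\ell|\Delta\ell|+|\nabla\ell|^2\leq C\epsilon^2$. Consequently
$$
z_t-\Delta z+z^{-\beta}\leq\ell^{\alpha-2}\big(C\epsilon^2-(\mu-1)S(A)^{-\beta}\big)<0
$$
for a suitable $\epsilon=\epsilon(N,\beta)$, which we now fix.

On $|x_1|=A\ell$ we have $z<u_*\leq V$. On the rest of the parabolic boundary $\ell=\tau$, so $z\leq C\tau^\alpha<V$ for $\tau$ small. Both functions are positive, and the classical comparison principle gives $V(0,1)\geq z(0,1)\geq c_*(\epsilon/2)^\alpha$.
\end{proof}

We now prove Proposition~\ref{notouch}.

\begin{proof}
Suppose that $(x_0,T)\in\supp u$. For a function $v$, write
$$
R_rv(x,t)=r^{-\alpha}v(x_0+rx,T+r^2t).
$$
By Lemma~\ref{grad}, the family $R_ru$ is precompact as $r\to0$, and by \eqref{modica} its limits belong to ${\mathcal S}$. By Lemma~\ref{nondeg}, they satisfy the assumptions of Lemma~\ref{liouville}. Hence
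\begin{equation}\label{blowup}
R_ru\to u_*\quad\text{locally uniformly in }\R^N\times\R\text{ as }r\to0.
\end{equation}

Let $v_n$ be the maximal solution with data $(u_0+1/n,b+1/n)$. Theorem~\ref{comp}(i) gives $u\prec v_n$, so $v_n(x_0,T)>0$. By Proposition~\ref{exist}, $v_n$ decreases to a solution to $({\rm P})$ lying above $u$. Since $u$ is maximal, this limit is $u$. In particular $v_n(x_0,T+r^2)\to0$ for each small $r>0$.

For $n$ large there is therefore a smallest $r_n>0$ such that
$$
v_n(x_0,T+r_n^2)=\gamma r_n^\alpha,
$$
and $r_n\to0$. By Lemma~\ref{grad}, a subsequence of $R_{r_n}v_n$ converges to some $V\in{\mathcal S}$. It satisfies $V\geq u_*$ by \eqref{blowup}. Moreover $V(0,t)\geq\gamma t^{\alpha/2}$ for $0<t\leq1$, and $V(0,1)=\gamma$. This contradicts Lemma~\ref{lift}.
\end{proof}

Finally, we prove Theorem~\ref{nonunique}.

\begin{proof}
By scaling, it suffices to treat the domain $\lambda\Omega$ with boundary value $\lambda^\alpha b$, for one large $\lambda$.

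\emph{Step 1: a hump that reaches the origin.} Let $P(x,t)$ be the heat kernel. For $s_0\in(0,1]$ and $0\leq t\leq1$, put
$$
h(x,t)=\Lambda P(x-2e_1,t+s_0)-2-t .
$$
Then $h_t-\Delta h=-1$. Fix $\Lambda$, independently of $s_0$, so large that $h(0,1)>0$ and $\Lambda\geq4e(8\pi)^{N/2}$.

Where $0\leq h\leq1$ we have $2\leq\Lambda P\leq4$, hence $|x-2e_1|^2\geq4(t+s_0)$. It follows that $|\nabla h|\geq2(t+s_0)^{-1/2}\geq1$ there. So $h$ satisfies the differential conditions of Lemma~\ref{barrier}(ii) with $\nu=1$.

Fix $s_0$ so small that $\{h(\cdot,0)\geq0\}\subset B_{1/2}(2e_1)$. Choose a smooth $\varphi\geq0$, even in $x_1$ and compactly supported in $B_1(2e_1)\cup B_1(-2e_1)$, such that $\varphi\geq\Phi_1(h(\cdot,0)^+)$.

\emph{Step 2: the family of data.} Put $M=\max\varphi+2$, define $\rho$ by $c_0\rho^2=(M/c_*)^{2/\alpha}$, and set $R=\rho+4$ and $T_1=\rho^2+2$. Fix $d>0$ with $B_d\Subset\Omega$.

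For $\eta\in(0,1)$, let $\omega\in C^\infty(\lambda\overline\Omega)$ be even in $x_1$ and positive in $\lambda\Omega$, with
$$
\omega=\eta\ \text{ in }B_{\lambda d},\qquad\omega=\lambda^\alpha b\ \text{ on }\partial(\lambda\Omega),\qquad\omega\leq1+\lambda^\alpha b .
$$
For $\sigma\in[0,1]$, let $u_\sigma$ be the maximal solution with datum $\omega+\sigma\varphi$. It is even in $x_1$ and nondecreasing in $\sigma$.

In $B_{\lambda d}\times(0,\infty)$, the function $u_\sigma$ lies below the caloric function
$$
M-1+\lambda^\alpha b\,\frac{|x|^2+2Nt}{(\lambda d)^2}.
$$
Since $\alpha<2$, we can fix $\lambda$, independently of $\eta$ and $\sigma$, such that $B_{2R}\subset B_{\lambda d}$ and
\begin{equation}\label{bound}
u_\sigma\leq M\quad\text{in }B_{2R}\times[0,T_1+1].
\end{equation}
We also require that $B_{\lambda d}$ contain $\{h(\cdot,t)\geq0\}$ for all $t\in[0,1]$. Lemma~\ref{barrier}(ii) then gives
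\begin{equation}\label{reach}
u_1(0,1)>0 .
\end{equation}

\emph{Step 3: dead zones.} Define $t_\eta$ by $c_0t_\eta=(\eta/c_*)^{2/\alpha}$. By \eqref{bound} and Lemma~\ref{nondeg} with $r=\rho$ and $s=0$, we have $u_\sigma(x,t)=0$ for $|x|\leq R+1$ and $t\leq T_1+1$ in each of the following cases:
\begin{itemize}
\item[(a)] $t\geq\rho^2$;
\item[(b)] $|x|\geq R-1$ and $t\geq t_\eta$;
\item[(c)] $\sigma=0$ and $t\geq t_\eta$.
\end{itemize}
If $|x|\leq R+1$ and $|x_1|\leq1/4$, the datum equals $\eta$ on $B_{3/4}(x)$. By \eqref{bound} and comparison with the heat equation, $u_\sigma\leq\eta+o(1)$ on $B_{1/2}(x)$ as $t\to0$, uniformly in $x$, $\eta$ and $\sigma$. Choose $t_1\in(0,1)$ small, and then $\eta$ small with $t_\eta<t_1/2$. Lemma~\ref{nondeg} with $r=1/2$ shows that $u_\sigma(x,t)=0$ also when
\begin{itemize}
\item[(d)] $|x|\leq R+1$, $|x_1|\leq1/4$ and $t_1/2\leq t\leq2t_1$.
\end{itemize}

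\emph{Step 4: the threshold.} Let
$$
{\mathcal K}=\{x_1=0,\ |x|\leq R\}\times[t_1,T_1],\qquad I=\{\sigma\in[0,1]:\ u_\sigma=0\text{ on }{\mathcal K}\}.
$$
The set $I$ is an interval. It contains $0$ by (c), and it does not contain $1$ by \eqref{reach}.

Let $\sigma\in I$. By (a), (b) and (d), $\supp u_\sigma$ does not meet the relative boundary of ${\mathcal K}$. By Proposition~\ref{notouch}, it does not meet the relative interior either. So $u_\sigma$ vanishes in a neighbourhood of ${\mathcal K}$.

As $\sigma'\downarrow\sigma$, Proposition~\ref{exist} and the maximality of $u_\sigma$ give $u_{\sigma'}\to u_\sigma$ locally uniformly. By Lemma~\ref{nondeg}, $\sigma'\in I$ for $\sigma'$ close to $\sigma$. Hence $I$ has no largest element, and $I=[0,\sigma^*)$ for some $\sigma^*\in(0,1]$.

By Proposition~\ref{exist}(ii), $\lim_{\sigma\uparrow\sigma^*}u_\sigma$ is a solution with the smooth positive datum $\omega+\sigma^*\varphi$, and it vanishes on ${\mathcal K}$. The solution $u_{\sigma^*}$ has the same datum, but it does not vanish identically on ${\mathcal K}$, because $\sigma^*\notin I$. These two solutions are distinct.
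\end{proof}

\begin{thebibliography}{13}

\bibitem{AlPh}
H.~W. Alt and D.~Phillips.
\newblock A free boundary problem for semilinear elliptic equations.
\newblock {\em J. Reine Angew. Math.}, 368:63--107, 1986.

\bibitem{Ar}
R.~Aris.
\newblock {\em The mathematical theory of diffusion and reaction in permeable catalysts}.
\newblock Clarendon Press, Oxford, 1975.

\bibitem{DaMo}
J.~D\'avila and M.~Montenegro.
\newblock Existence and asymptotic behavior for a singular parabolic equation.
\newblock {\em Trans. Amer. Math. Soc.}, 357:1801--1828, 2005.

\bibitem{EvSp}
L.~C. Evans and J.~Spruck.
\newblock Motion of level sets by mean curvature. I.
\newblock {\em J. Differential Geom.}, 33:635--681, 1991.

\bibitem{FiLeVa}
M.~Fila, H.~A. Levine, and J.~L. V\'azquez.
\newblock Stabilization of solutions of weakly singular quenching problems.
\newblock {\em Proc. Amer. Math. Soc.}, 119:555--559, 1993.

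\bibitem{Ka}
H.~Kawarada.
\newblock On solutions of initial-boundary problem for $u_t=u_{xx}+1/(1-u)$.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 10:729--736, 1975.

\bibitem{Ki}
I.~C. Kim.
\newblock A free boundary problem arising in flame propagation.
\newblock {\em J. Differential Equations}, 191:470--489, 2003.

\bibitem{Le}
H.~A. Levine.
\newblock Quenching, nonquenching, and beyond quenching for solution of some parabolic equations.
\newblock {\em Ann. Mat. Pura Appl.}, 155:243--260, 1989.

\bibitem{Mo}
L.~Modica.
\newblock A gradient bound and a Liouville theorem for nonlinear Poisson equations.
\newblock {\em Comm. Pure Appl. Math.}, 38:679--684, 1985.

\bibitem{PeYi}
A.~Petrosyan and N.~K. Yip.
\newblock Nonuniqueness in a free boundary problem from combustion.
\newblock {\em J. Geom. Anal.}, 18:1098--1126, 2008.

\bibitem{Ph}
D.~Phillips.
\newblock Existence of solutions of quenching problems.
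\newblock {\em Appl. Anal.}, 24:253--264, 1987.

\bibitem{So}
H.~M. Soner.
\newblock Motion of a set by the curvature of its boundary.
\newblock {\em J. Differential Equations}, 101:313--372, 1993.

\bibitem{Wi}
M.~Winkler.
\newblock Nonuniqueness in the quenching problem.
\newblock {\em Math. Ann.}, 339:559--597, 2007.

\end{thebibliography}
\end{document}
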